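\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{quoted}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\uR}{\underline R}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Long Time Existence and Convergence\\
for the Toric Pseudo-Calabi Flow}
\author{Claude}
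\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Tian and K.~Zheng recently proved that the torus invariant
pseudo-Calabi flow on a compact toric manifold exists for all time, and
that it converges exponentially to a cscK metric if the $K$-energy is
proper modulo automorphisms. We give a short proof of both theorems.
Its main tools are the maximum principle and the area formula on contact
sets. The proof also gives a H\"older estimate for the nonlocal term of
the flow.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic question in Calabi's programme \cite{Ca} is whether a K\"ahler
class contains a metric of constant scalar curvature (a cscK metric).
Let $(M,\omega_0)$ be a connected compact K\"ahler manifold of complex
dimension $n$, and let $dd^c=i\partial\bar\partial$. Write $\mathcal H$
for the space of smooth $\varphi$ with
$\omega_\varphi:=\omega_0+dd^c\varphi>0$, and set
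\[
 d\mu_\varphi:=\frac{\omega_\varphi^n}{\int_M\omega_0^n},\qquad
 \Delta_\varphi:=\tr_{\omega_\varphi}dd^c,\qquad
 R(\omega_\varphi):=\tr_{\omega_\varphi}\Ric(\omega_\varphi).
\]
Let $\uR$ be the mean scalar curvature. The functional $E$ and the
$K$-energy $\M$ are defined by $E(0)=\M(0)=0$ and
\begin{equation}\label{eq:var}
 \delta E=\int_M\delta\varphi\,d\mu_\varphi,\qquad
 \delta\M=\int_M\delta\varphi\,(\uR-R(\omega_\varphi))\,d\mu_\varphi.
\end{equation}
Chen--Zheng \cite{CZ} proposed to look for critical points of $\M$ by
following its gradient flow for the Dirichlet metric.

\begin{definition}
A smooth path $\omega_{\varphi(t)}$ is a \emph{pseudo-Calabi flow} if
$\Delta_\varphi\partial_t\varphi=\uR-R(\omega_\varphi)$.
\end{definition}

Put $F:=\log(\omega_\varphi^n/\omega_0^n)$. Up to adding a function of
time to $\varphi$, the equation is
\begin{equation}\label{eq:pcf}
 \partial_t\varphi=F+P,\qquad
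 \Delta_\varphi P=\uR-\tr_{\omega_\varphi}\Ric(\omega_0),\qquad
 \int_MP\,d\mu_\varphi=0.
\end{equation}
Chen--Zheng proved short time existence and stability near a cscK
metric, and conjectured that the flow always exists for all time.
Cheng--Tian \cite{CT} showed that higher derivatives are controlled once
$F$ is bounded and $P$ is close to a fixed continuous function. They
identified the main obstacle as the lack of a complex analogue of the
H\"older estimate of Caffarelli--Guti\'errez \cite{CG}. Tian--Zheng
\cite{TZ} overcame this obstacle on toric manifolds, proving the two
theorems below.

\begin{theorem}\label{thm:exist}
If $M$ is a smooth compact toric variety and $\omega_0$ is invariant
under the compact torus $T^n$, then \eqref{eq:pcf} with $\varphi(0)=0$
has a unique smooth solution on $M\times[0,\infty)$.
\end{theorem}

Let $\mathcal H_0:=\{\varphi\in\mathcal H:E(\varphi)=0\}$, and let
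$\mathcal H_0^T$ be its $T^n$-invariant part. The group
$G:=\operatorname{Aut}_0(M)$ contains the complex torus $T_\C$ and acts
on $\mathcal H_0$ by $\omega_{g\cdot\varphi}=g^*\omega_\varphi$. Let
$d_1$ be the path distance of the norm $\int_M|\delta\varphi|\,d\mu_\varphi$.

\begin{definition}
$\M$ is \emph{proper on $\mathcal H_0^T$ modulo $G$} if it is bounded
below on $\mathcal H_0^T$, and $\inf_{g\in G}d_1(0,g\cdot\varphi)$ is
bounded on each sublevel set of $\M$ in $\mathcal H_0^T$.
\end{definition}

\begin{theorem}\label{thm:conv}
In the setting of Theorem~\ref{thm:exist}, assume that $\M$ is proper on
$\mathcal H_0^T$ modulo $G$ or, equivalently, that the moment polytope
is $L^1$ stable \cite[Definition~7.7]{CC2}. Then the flow converges
exponentially in every $C^k$ norm to a $T^n$-invariant cscK metric. So
do its potentials in $\mathcal H_0$.
\end{theorem}

The existence of a cscK metric is not assumed, and the existence theorem
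of Chen--Cheng \cite{CC1,CC2} is not used. The equivalence of the two
hypotheses is obtained as in \cite{TZ}. Namely, $L^1$ stability implies
properness modulo $T_\C$, hence modulo $G$
\cite[Proposition~7.13, Lemma~7.14]{CC2}. Conversely, the cscK metric
that we construct from properness forces $L^1$ stability, by the
necessity part of \cite[Theorem~7.2]{CC2}.

Our purpose is to give a simpler proof, in which both theorems follow
from one chain of estimates. There are four main points.

\begin{enumerate}
\item Let $\Phi$ be the convex potential of the metric, and let $\G$ be
$P$ minus the logarithm of the background density. The lower contact
sets of $\Phi+\eps\G$ and $\Phi-\eps\G$ have measure at least $3/4$
each, so they overlap. This bounds $P$, and the maximum principle then
bounds $F$. It replaces the uniform Sobolev inequalities, the auxiliary
parabolic Monge--Amp\`ere equation and the weighted density integrals
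used in \cite{TZ}.
\item One measure estimate and one logarithmic energy estimate give a
H\"older bound for $P$. They replace the capacity iteration, the Green
estimate, the crossover estimate and the analysis at the boundary faces
in \cite{TZ}.
\item Because $P$ is H\"older continuous, a single integral inequality
bounds the metric. We therefore do not need the higher order estimates
of \cite{CT}, which \cite{TZ} quotes.
\item For $g\in G$, the function $\log|z_i\circ g|^2$ is a difference of
quasi-plurisubharmonic functions in a fixed class. This lets us use
properness modulo $G$ without any structure theory of $G$.
\end{enumerate}

Several ideas are taken from \cite{TZ}: the finite time tail bound in
Corollary~\ref{cor:finite}, the function $\G$ and its lower bound by
contact sets, the moving torus normalization, the reduction to a
harmonic function on sections together with the use of log-concavity
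there, and the final limiting argument. Morrey's inequality on the
polytope goes back to Wang--Zhu \cite{WZ}. Lemma~\ref{lem:osc} combines a
critical density estimate in the manner of \cite{CG} with Moser's
logarithmic argument \cite{Mo}; Maldonado \cite{Ma} earlier combined such
tools for doubling Monge--Amp\`ere measures.
Section~\ref{sec:higher} is modelled on the integral estimates of
\cite{CC1,CT} and on the Moser--Alikakos iteration \cite{Al}. No result
of \cite{TZ} or \cite{CT} is used without proof.

Section~\ref{sec:prelim} fixes notation and states the standard tools.
Section~\ref{sec:C0} bounds the volume form. Section~\ref{sec:P}
estimates $P$ and proves Theorem~\ref{thm:exist}, and
Section~\ref{sec:conv} proves Theorem~\ref{thm:conv}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic properties}
We abbreviate $\Delta=\Delta_\varphi$ and $\mu=\mu_\varphi$, and put
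$|\nabla a|^2=g_\varphi^{i\bar j}a_ia_{\bar j}$. A subscript $0$ refers
to $\omega_0$. Let $f$ solve $\Delta f=\uR-R(\omega_\varphi)$ with
$\int f\,d\mu=0$, so that $f-F-P$ is constant on $M$. From now on the
flow is normalized by $E(\varphi(t))=0$. Then
\begin{equation}\label{eq:diss}
 \partial_t\varphi=f,\qquad \frac d{dt}\M=-\int_M|\nabla f|^2\,d\mu.
\end{equation}

\begin{quoted}[Chen--Zheng \cite{CZ}]
Every smooth K\"ahler metric is the initial value of a unique smooth
pseudo-Calabi flow for a short time. If $\omega_*$ is cscK and $\phi$ is
sufficiently small in $C^{2,\alpha}$, the flow starting at
$\omega_*+dd^c\phi$ converges exponentially to a cscK metric.
\end{quoted}

\begin{quoted}[Ko\l odziej \cite{Ko}]
If $F\le A$, then $\|\varphi-\sup\varphi\|_{C^\beta}\le C$, where
$\beta>0$ and $C$ depend only on $A$ and $(M,\omega_0)$.
\end{quoted}

By uniqueness, the flow preserves $T^n$-invariance.

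\subsection{Compact toric manifolds}
We recall the standard description of invariant metrics
\cite{Gu,Ab,Do}. On the open orbit $(\C^*)^n$ put $\xi_i=\log|z_i|^2$.
Then $\omega_\varphi=dd^c\Phi$, where $\Phi=\Phi_0+\varphi$ is a strictly
convex function of $\xi\in\R^n$. Its gradient is a diffeomorphism onto
the interior of the moment polytope
\[
 \Pi=\{x:\ell_r(x)\ge0\text{ for all }r\},
\]
where the $\ell_r$ are affine with primitive integral gradients. The
difference between $\Phi$ and the support function of $\Pi$ is bounded.
The Legendre transform $u=\Phi^*$ is continuous on $\Pi$, and
$Du=(D\Phi)^{-1}$ in the interior.

Scaling $\omega_0$ only rescales time, and we may add an affine function
to $\Phi_0$. So we assume
\[
 |\Pi|=1,\qquad \int_\Pi x\,dx=0,\qquad \int_\Pi\Phi_0^*\,dx=0.
\]
Put $m:=\det D^2\Phi$. On invariant functions we have $d\mu=m\,d\xi$ and
$\Delta=\Phi^{ij}\partial_i\partial_j$. The map $D\Phi$ carries $\mu$ to
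Lebesgue measure on $\Pi$. For $b\in\R^n$, let $g_b\in T_\C$ be the
translation $\xi\mapsto\xi+b$. The metric $g_b^*\omega_\varphi$ has
potential $\Phi(\cdot+b)$, with Legendre transform $u-b\cdot x$.

Each vertex of $\Pi$ determines a chart $\C^n\subset M$, and these charts
cover $M$. When working in such a chart we change $\xi$ by an element of
$GL(n,\mathbb Z)$ and add a linear function to $\Phi_0$. The vertex then
becomes $0$, the facets through it are given by $x_i\geq0$, and the functions
\begin{equation}\label{eq:chart}
 \Phi_0\quad\text{and}\quad\theta:=\log m_0-(\xi_1+\dots+\xi_n)
\end{equation}
extend smoothly to $\C^n$.

Put $H:=-\log m_0$, so that $\Ric(\omega_0)=dd^cH$. Let
$\Pi_\sigma:=\{x:\ell_r(x)\ge-\sigma\text{ for all }r\}$, and let
$h_\sigma$ be its support function. Fix $\eps>0$ so small that, for
$|\sigma|\le\eps$,
\begin{equation}\label{eq:eps}
 \omega_0+\sigma\Ric(\omega_0)\ge\tfrac12\omega_0,\qquad
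 |\Pi_\sigma|\ge\tfrac34(1+\sigma\uR/n)^n>0.
\end{equation}
By \eqref{eq:chart}, the potential $\Phi_0+\sigma H$ of this K\"ahler
form has moment polytope $\Pi_\sigma$. Hence
\begin{equation}\label{eq:support}
 |\Phi_0+\sigma H-h_\sigma|\le C,\qquad |DH|\le C.
\end{equation}
With $\kappa:=(2\max_r|D\ell_r|)^{-1}$, the polytope $\Pi_\sigma$
contains the $2\kappa\sigma$-neighbourhood of $\Pi$ when $\sigma>0$. Thus
\begin{equation}\label{eq:kappa}
 h_\sigma\ge h_0+2\kappa\sigma|\xi|\quad(\sigma>0),\qquad
 H\ge2\kappa|\xi|-C.
\end{equation}

For any invariant metric define $\G:=f-\log m$. Then $\G-H=f-F$ differs
from $P$ by a constant, and the function associated with
$g_b^*\omega_\varphi$ is $\G(\cdot+b)$. From
$\Delta\log m=-R(\omega_\varphi)$ we get
\begin{equation}\label{eq:G}
 \Delta\G=\uR,\qquad\int\G\,d\mu=-\int\log m\,d\mu.
\end{equation}
Along the flow,
\begin{equation}\label{eq:heat}
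 (\partial_t-\Delta)\log m=\uR,\qquad(\partial_t-\Delta)\Phi=f-n,\qquad
 \partial_tu=-f\circ Du.
\end{equation}
In particular $\int_\Pi u\,dx=0$ at all times.

\subsection{Tools from convexity}
The first tool is the usual Alexandrov--Bakelman--Pucci computation.

\begin{lemma}\label{lem:contact}
Let $\Omega\subset\R^n$ be open, and let $\Phi,W\in C^2(\Omega)$ satisfy
$D^2\Phi>0$ and $\Phi^{ij}W_{ij}=n\Lambda$ for a constant $\Lambda>0$.
Let $Z$ be an open set of slopes $p$ for which
$W^*(p):=\sup_\Omega(p\cdot\xi-W)$ is attained, and let $\mathcal C$ be
the set of the corresponding maximum points. For every Borel function
$a\ge0$,
\[
 \int_Za(DW^*)\,dp\le\Lambda^n\int_{\mathcal C}a\,\det D^2\Phi\,d\xi.
\]
\end{lemma}

\begin{proof}
On $\mathcal C$ we have $D^2W\ge0$, so
$0\le\det D^2W\le\Lambda^n\det D^2\Phi$ by the arithmetic--geometric mean
inequality. For almost every $p\in Z$ the convex function $W^*$ is
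differentiable, and then $\xi=DW^*(p)$ lies in $\mathcal C$ and satisfies
$DW(\xi)=p$. Apply the area formula to $DW$ on $\mathcal C$.
\end{proof}

Let $K\subset\R^n$ be bounded, open and convex. If $a$ is locally
Lipschitz on $K$ and $p\in K$, integration along the segments from $p$
gives Morrey's inequality
\begin{equation}\label{eq:morrey}
 \Big|a(p)-\frac1{|K|}\int_Ka\Big|
 \le2\operatorname{diam}K\,\Big(\frac1{|K|}\int_K|Da|^{2n}\Big)^{1/2n}.
\end{equation}
If $a$ is convex and $K'\Subset K$, then
\begin{equation}\label{eq:convex}
 \max\{\sup_{K'}a,\,-\inf_Ka\}\le C(K,K')\,\|a\|_{L^1(K)}.
\end{equation}
We also use two classical facts about log-concave measures.

\begin{itemize}
\item[(L1)] A log-concave probability density $\rho$ on $\R^n$ with mean
zero and identity covariance satisfies $\rho\ge c_n>0$ on the ball
$B_{c_n}(0)$, and $\int|\xi|^{4n}\rho\,d\xi\le C_n$
\cite[Section~5]{LV}.
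\item[(L2)] (Brascamp--Lieb.) Let $\nu$ be the probability measure
proportional to $e^{-\Psi}d\xi$ on a smooth bounded convex domain, where
$\Psi$ is smooth and $D^2\Psi>0$ on the closure. Then
$\operatorname{Var}_\nu w\le\int\Psi^{ij}w_iw_j\,d\nu$ for every $w$ that
is $C^1$ on the closure \cite{BL}, \cite[Theorem~1.2]{KM}.
\end{itemize}

\section{\texorpdfstring{$C^0$}{C0} estimates}\label{sec:C0}

The same estimate will serve for finite and for infinite time. Its
hypothesis is the following.

\begin{definition}
An invariant metric is \emph{$A$-concentrated} if, for some $a\in\R^n$,
\[
 \int|\xi-a|\,d\mu\le A\qquad\text{and}\qquad\int\log m\,d\mu\le A.
\]
\end{definition}

\begin{proposition}\label{prop:C0}
Suppose that the invariant flow $\omega(t)$ is $A$-concentrated for all
$t\in[0,T)$, where $T\le\infty$. Then there is a $C^1$ path
$b:[0,T)\to\R^n$ with
\[
 |b(0)|+|b'(t)|\le C,\qquad
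 \Big|\log\frac{g_{b(t)}^*\omega(t)^n}{\omega_0^n}\Big|\le C.
\]
The constant depends only on $A$ and the background, and not on $T$.
\end{proposition}

\subsection{Two overlapping contact sets}

\begin{lemma}\label{lem:static}
Let $\omega_\varphi$ be an invariant metric.
\begin{enumerate}
\item[(i)] If $\int|\xi|\,d\mu\le A$, then
$\G-\int\G\,d\mu\ge\kappa|\xi|-C(A)$.
\item[(ii)] If $\int|\xi|^{2n}d\mu\le A$, then
$\osc\varphi+\osc P\le C(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are unchanged by adding constants to $\Phi$ and $\G$.
Assume $\Phi(0)=0$, so that $|\Phi|\le C|\xi|$ and $\Phi\le h_0$. For
$\sigma\in\{0,\pm\eps\}$ put $W_\sigma:=\Phi+\sigma\G$. By
\eqref{eq:support}, $W_\sigma-h_\sigma$ is bounded, though not yet
uniformly. Hence $W_\sigma^*$ is finite exactly on $\Pi_\sigma$, and the
supremum defining it is attained for slopes in the interior. Also
$\Delta W_\sigma=n+\sigma\uR$. Lemma~\ref{lem:contact} and \eqref{eq:eps}
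show that the contact set $\mathcal C_\sigma$ satisfies
\begin{equation}\label{eq:moments}
 \mu(\mathcal C_\sigma)\ge\frac34,\qquad
 \int_{\Pi_\sigma}|DW_\sigma^*|^k\,dp\le C\int|\xi|^k\,d\mu\quad(k\ge1).
\end{equation}
Thus $\mu(\mathcal C_\eps\cap\mathcal C_{-\eps})\ge1/2$. By Chebyshev's
inequality this intersection contains a point $\xi_*$ with
$|\xi_*|\le C$. Normalize $\G(\xi_*)=0$.

The convex envelope
$\Gamma_\sigma(\xi):=\sup_{p\in\Pi_\sigma}(p\cdot\xi-W_\sigma^*(p))$ has
a uniform Lipschitz constant. It is at most $W_\sigma$, and it equals
$W_\sigma(\xi_*)=\Phi(\xi_*)$ at $\xi_*$. Therefore
\begin{equation}\label{eq:sandwich}
 |\inf W_\sigma^*|=|\Gamma_\sigma(0)|\le C,\qquad
 \Gamma_\eps-\Phi\le\eps\G\le\Phi-\Gamma_{-\eps}.
\end{equation}

(i) By \eqref{eq:sandwich}, $|\G|\le C(1+|\xi|)$, so
$|\int\G\,d\mu|\le C$. By \eqref{eq:moments} with $k=1$ and the
Poincar\'e inequality, $W_\eps^*$ is within a bounded $L^1$ distance of
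its mean. Then \eqref{eq:convex} gives
$W_\eps^*\le\inf W_\eps^*+C\le C$ on $\Pi_{\eps/2}$. Hence
$\Gamma_\eps\ge h_{\eps/2}-C$, and by \eqref{eq:kappa}
\[
 \eps\G\ge h_{\eps/2}-h_0-C\ge\eps\kappa|\xi|-C.
\]

(ii) By \eqref{eq:moments} with $k=2n$ and \eqref{eq:morrey}, we have
$|W_\sigma^*|\le C$ on all of $\Pi_\sigma$. Hence
$|\Gamma_\sigma-h_\sigma|\le C$, and \eqref{eq:support} gives
$|\Gamma_\sigma-\Phi_0-\sigma H|\le C$. For $\sigma=0$ this says
$|\varphi|\le C$. Now \eqref{eq:sandwich} gives $|\G-H|\le C$.
\end{proof}

\subsection{\texorpdfstring{$C^0$}{C0} bound of the volume form}
We write $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$. This function is convex,
so $\Delta\langle\xi-b\rangle\ge0$ for every $b$.

\begin{proof}[Proof of Proposition~\ref{prop:C0}]
\emph{Step 1: the path $b$.}
Let $b(t)\cdot x$ be the $L^2(\Pi)$ projection of $u(t)$ onto the linear
functions. We have $\int_\Pi|Du-a|\,dx=\int|\xi-a|\,d\mu\le A$, and
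$u-a\cdot x$ has mean zero. The Poincar\'e inequality gives
$\|u-a\cdot x\|_{L^1}\le C$, so $|b-a|\le C$. Consequently
\[
 \int|\xi-b|\,d\mu\le C,\qquad\Phi(b)=-\inf_\Pi(u-b\cdot x)\le C,
\]
the second bound by \eqref{eq:convex}. Jensen's inequality gives
$\Phi\ge-u(0)\ge-\int_\Pi u=0$. With $r_0:=\max_\Pi|x|$ we obtain
\begin{equation}\label{eq:Phi}
 0\le\Phi\le C+r_0|\xi-b|.
\end{equation}
Apply Lemma~\ref{lem:static}(i) to $g_b^*\omega$. Since
$\int\G\,d\mu\ge-A$ by \eqref{eq:G}, we get
\begin{equation}\label{eq:Glower}
 \G\ge\kappa|\xi-b|-C.
\end{equation}
Because $f$ has mean zero and $f_-\le e^{-f}$, \eqref{eq:heat} now gives
\[
 |b'|\le C\int|f|\,d\mu\le2C\int e^{-f}m\,d\xi=2C\int e^{-\G}d\xi\le C.
\]

\emph{Step 2: exponential decay of $m$.}
Put $\lambda:=\kappa/(2r_0)$ and
$w:=\log m-\lambda\Phi+\kappa\langle\xi-b\rangle$. By \eqref{eq:Phi} and
\eqref{eq:Glower}, $f=\log m+\G\ge w-C$. Thus
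\[
 (\partial_t-\Delta)w\le\uR-\lambda(f-n)+\kappa|b'|\le C-\lambda w.
\]
Since $\log m=F-H$, \eqref{eq:kappa} shows that $w\to-\infty$ as
$|\xi|\to\infty$, uniformly on compact time intervals. The maximum
principle gives $w\le C$. By \eqref{eq:Phi},
\begin{equation}\label{eq:tail}
 m\le Ce^{-\kappa|\xi-b|/2}.
\end{equation}

\emph{Step 3: the volume ratio.}
Use the moving background $\hat\omega:=g_{-b(t)}^*\omega_0$. The
functions
\[
 \hat F:=\log(\omega^n/\hat\omega^n)=\log m+H(\xi-b),\qquad
 \hat\varphi:=\Phi-\Phi_0(\xi-b)
\]
are smooth on $M$. By \eqref{eq:tail}, Lemma~\ref{lem:static}(ii) applies
to $g_b^*\omega$ and bounds $\osc\hat\varphi$ and $\osc(f-\hat F)$. The
value of $\hat\varphi$ at $\xi=b$ is bounded by \eqref{eq:Phi}. The mean
of $\hat F-f$ is the relative entropy $\int\hat F\,d\mu$, which lies
between $0$ and $A+\int H(\xi-b)\,d\mu\le C$. Hence
\[
 |\hat\varphi|+|f-\hat F|\le C.
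\]
The vectors $b'$, $DH$ and $D\Phi_0$ are bounded, so \eqref{eq:heat}
yields
\[
 (\partial_t-\Delta)\hat F=-\tr_\omega\Ric(\hat\omega)+O(1),\qquad
 (\partial_t-\Delta)\hat\varphi=\hat F+\tr_\omega\hat\omega+O(1).
\]
These identities extend to $M$ by continuity. Using \eqref{eq:eps} and
$\tr_\omega\hat\omega\ge ne^{-\hat F/n}$, we find
\[
 (\partial_t-\Delta)(\eps\hat F-\hat\varphi)\le C-\hat F,\qquad
 (\partial_t-\Delta)(\eps\hat F+\hat\varphi)
 \ge\hat F+\tfrac n2e^{-\hat F/n}-C.
\]
At a space-time maximum of $\eps\hat F-\hat\varphi$ with $t>0$, the first
inequality bounds $\hat F$ above. At a minimum of
$\eps\hat F+\hat\varphi$ with $t>0$, the second bounds $\hat F$ below.
Since $\hat\varphi$ is bounded, $|\hat F|\le C$.
\end{proof}

\begin{corollary}\label{cor:finite}
Along an invariant flow on $[0,T)$ with $T<\infty$, the function $F$ is
uniformly bounded.
\end{corollary}

\begin{proof}
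By \eqref{eq:heat}, $\log m+\kappa\langle\xi\rangle-\uR t$ is a
subsolution of the heat equation, and by \eqref{eq:kappa} it tends to
$-\infty$ at spatial infinity. Hence $m\le Ce^{\uR t-\kappa|\xi|}$, and
the flow is $A$-concentrated for some $A=A(T)$. In
Proposition~\ref{prop:C0} we then have $|b|\le C(1+T)$, and
$|F-\hat F|\le C|b|$ because $DH$ is bounded.
\end{proof}

\section{Estimates for the pseudo term \texorpdfstring{$P$}{P}}\label{sec:P}

This section contains two estimates. The first concerns a single metric.
The second does not use the torus action.

\begin{proposition}\label{prop:holder}
If $\omega_\varphi$ is invariant and $|F|\le A$, then
$\|P\|_{C^\alpha(M,\omega_0)}\le C$, where $\alpha>0$ and $C$ depend only
on $A$ and the background.
\end{proposition}

\begin{proposition}\label{prop:higher}
Let $\varphi(t)\in\mathcal H_0$, $0\le t\le L$, be a pseudo-Calabi flow
on a compact K\"ahler manifold, with
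$\|F(t)\|_{C^0}+\|P(t)\|_{C^\alpha}\le A$ for all $t$. Then
$\omega_{\varphi(L)}\ge C^{-1}\omega_0$ and $\|\varphi(L)\|_{C^k}\le C_k$
for all $k$. The constants depend only on $A,\alpha,L,k$ and
$(M,\omega_0)$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:exist}}
Suppose that the maximal existence time $T$ is finite.
Corollary~\ref{cor:finite} and Proposition~\ref{prop:holder} bound $F$ in
$C^0$ and $P$ in $C^\alpha$ on $[0,T)$. Proposition~\ref{prop:higher},
applied on intervals of length $T/2$, bounds $\varphi(t)$ in every $C^k$
and $\omega_{\varphi(t)}$ from below for $T/2\le t<T$. Since
$\partial_t\varphi$ is bounded, $\varphi(t)$ converges smoothly to a
K\"ahler potential as $t\to T$. Short time existence continues the flow
past $T$, a contradiction.\qed

\subsection{Harmonic oscillation}

\begin{lemma}\label{lem:osc}
Let $\psi\in C^\infty(\R^n)$ satisfy $D^2\psi>0$ and $\min\psi=0$, and
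put $\Omega:=\{\psi<1\}$, a bounded convex set. Suppose that
\[
 \Theta^{-1}e^{-U}\le\det D^2\psi\le\Theta e^{-U}\quad\text{on }\Omega
\]
for a smooth convex function $U$ on $\R^n$. There is
$\vartheta=\vartheta(n,\Theta)>0$ such that every
$q\in C^2(\overline\Omega)$ with $\psi^{ij}q_{ij}=0$ satisfies
\[
 \osc_{\{\psi<1/8\}}q\le(1-\vartheta)\osc_\Omega q.
\]
\end{lemma}

\begin{proof}
In this proof $d\mu=\det D^2\psi\,d\xi$,
$\Delta=\psi^{ij}\partial_i\partial_j$ and
$|\nabla w|^2=\psi^{ij}w_iw_j$. Constants depend only on $n$ and $\Theta$.

\emph{Step 1: normalization.}
The statement is affinely invariant, since constant factors can be
absorbed in $U$. So we may assume that the probability density
proportional to $\mathbf 1_\Omega e^{-U}$ has mean zero and identity
covariance. By (L1), $\Omega$ contains the ball $B:=B_{c_n}(0)$, and
\begin{equation}\label{eq:iso}
 \mu(\Omega)\le C\mu(\tfrac12B),\qquad
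 \int_\Omega|\xi|^{4n}d\mu\le C\mu(\Omega).
\end{equation}
Let $K:=\{p:\sup_{\xi\in\Omega}p\cdot\xi<1/4\}$. If $\xi\in\frac12B$ and
$\xi'\in\Omega$, then $\xi+\frac12\xi'\in\Omega$, and convexity gives
$\frac12D\psi(\xi)\cdot\xi'\le\psi(\xi+\frac12\xi')-\psi(\xi)\le1$. Thus
$D\psi(\frac12B)\subset8\overline K$. Together with $B\subset\Omega$,
this gives
\begin{equation}\label{eq:K}
 \mu(\Omega)\le C|K|,\qquad\operatorname{diam}K\le C.
\end{equation}

\emph{Step 2: a measure estimate.}
Let $v\in C^2(\overline\Omega)$ satisfy $v\ge0$ and $\Delta v=0$, and
suppose that $W:=\psi+v$ has $\inf_\Omega W\le1/4$. We claim that
$Y:=\{\xi\in\Omega:W<3/4\}$ satisfies
\begin{equation}\label{eq:density}
 \delta:=\mu(Y)/\mu(\Omega)\ge c>0.
\end{equation}
Put $\zeta:=(W^*+\frac12)_+$. Then $\zeta(0)\ge1/4$, and $\zeta\le1$ on
$K$. If $p\in Z:=K\cap\{\zeta>0\}$, every maximum point of
$p\cdot\xi-W$ in $\overline\Omega$ has $W=p\cdot\xi-W^*(p)<3/4$. It lies
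in $Y$, because $W\ge1$ on $\partial\Omega$. Lemma~\ref{lem:contact} with
$\Lambda=1$, the Cauchy--Schwarz inequality, \eqref{eq:iso} and
\eqref{eq:K} give
\[
 \int_K\zeta\le|Z|\le\mu(Y)\le C\delta|K|,\qquad
 \int_K|D\zeta|^{2n}\le\int_Y|\xi|^{2n}d\mu\le C\delta^{1/2}|K|.
\]
Now \eqref{eq:morrey} at $p=0$ reads $1/4\le C\delta+C\delta^{1/4n}$.
This proves \eqref{eq:density}.

\emph{Step 3: the logarithm.}
We may assume $\inf_\Omega q=0$ and $\sup_\Omega q=1$. Suppose that the
conclusion fails for some $\vartheta<1/14$. Then $q$ and $1-q$ each take
a value less than $\vartheta$ in $\{\psi<1/8\}$. Apply Step~2 to
$q/(8\vartheta)$ and to $(1-q)/(8\vartheta)$. We obtain subsets $Y_0,Y_1$
of $\Omega':=\{\psi<3/4\}$, each of measure at least $c\mu(\Omega)$, with
$q<6\vartheta$ on $Y_0$ and $q>1-6\vartheta$ on $Y_1$. The values of
$w:=\log(q+\vartheta)$ on $Y_0$ and on $Y_1$ therefore differ by at least
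$\log(1/(14\vartheta))$.

On the other hand, $\Delta w=-|\nabla w|^2$. The operator $\Delta$ is
symmetric with respect to $\mu$, because the cofactor matrix of $D^2\psi$
is divergence free. Testing against $(1-\psi)^2$ and using
$\Delta\psi=n$, we get
\[
 \int_\Omega(1-\psi)^2|\nabla w|^2d\mu\le4\int_\Omega|\nabla\psi|^2d\mu
 =4n\int_\Omega(1-\psi)\,d\mu\le4n\mu(\Omega).
\]
Let $\nu$ be the probability measure on $\Omega'$ proportional to
$e^{-\psi-U}d\xi$. It is comparable to $\mu/\mu(\Omega)$ on $\Omega'$,
since $\mu(\Omega')\ge c\mu(\Omega)$. As $D^2(\psi+U)\ge D^2\psi$, (L2)
gives
\[
 c\log^2\frac1{14\vartheta}\le\nu(Y_0)\nu(Y_1)\log^2\frac1{14\vartheta}
 \le\operatorname{Var}_\nu w\le\int_{\Omega'}|\nabla w|^2d\nu\le C.
\]
This is false when $\vartheta$ is small.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:holder}}
Since $m\le Ce^{-2\kappa|\xi|}$, Lemma~\ref{lem:static}(ii) bounds $|P|$
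and $\osc\varphi$, hence also $\osc u$. For $p$ in the interior of $\Pi$
put
\[
 \psi_p:=\Phi-p\cdot\xi+u(p).
\]
Its minimum is $0$, attained where $D\Phi=p$, and it does not depend on
the chart. We first show that, for some $\gamma\in(0,1)$ independent of
$p$, and all $0<s\le1$,
\begin{equation}\label{eq:section}
 |P(y)-P(y')|\le Cs^\gamma+Cd_0(y,y')\qquad
 \text{if }\psi_p(y),\psi_p(y')<s.
\end{equation}

By compactness of $\Pi$, there is a vertex such that $\ell_r(p)\ge c$ for
all facets not containing it, with $c>0$ independent of $p$. In the chart
of this vertex, $p+c'e_i\in\Pi$ for each $i$, with a uniform $c'>0$.
The inequality $\Phi\ge x\cdot\xi-u(x)$ at $x=p+c'e_i$ gives
$\psi_p\ge c'\xi_i-\osc u$. So $\{\psi_p\le1\}$ lies in a fixed compact
polydisc of the chart. There $\theta$ is bounded and Lipschitz, and
\[
 \det D^2\psi_p=e^{F+\theta}e^{\xi_1+\dots+\xi_n}.
\]
Thus Lemma~\ref{lem:osc} applies to $\psi_p/s$ for all $s\le1$, with $U$
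affine and one constant $\Theta$. Since $dd^c\theta=-\Ric(\omega_0)$, the
function
\[
 q:=P-\theta-\frac{\uR}n\psi_p
\]
satisfies $\Delta q=0$, and it is uniformly bounded on $\{\psi_p<1\}$.
Iterating the lemma gives $\osc_{\{\psi_p<s\}}q\le Cs^\gamma$, which
proves \eqref{eq:section}.

Now let $y,y'$ be points of the open orbit at small distance $d>0$. They
lie in one of finitely many fixed compact polydiscs in the vertex charts.
Let $\xi,\xi'$ be their logarithmic coordinates in that chart, and put
\[
 \xi^-_i:=\min\{\xi_i,\xi_i'\},\qquad p:=D\Phi(\xi^-).
\]
The torus orbit of $\xi^-$ passes within distance $Cd$ of $y$ and of
$y'$. The function $\Phi=\Phi_0+\varphi$ is uniformly H\"older on the
polydisc, by Ko\l odziej's theorem. Since $p$ and $\xi-\xi^-$ have
nonnegative entries,
\[
 \psi_p(\xi)=\Phi(\xi)-\Phi(\xi^-)-p\cdot(\xi-\xi^-)
 \le\Phi(\xi)-\Phi(\xi^-)\le Cd^\beta.
\]
The same holds for $\xi'$. So \eqref{eq:section} gives
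$|P(y)-P(y')|\le Cd^{\beta\gamma}$. The open orbit is dense, and the
proposition follows.\qed

\subsection{Proof of Proposition~\ref{prop:higher}}\label{sec:higher}
The hypotheses bound $f=\partial_t\varphi$, and Ko\l odziej's theorem
bounds $\varphi$. Put $S:=\tr_{\omega_0}\omega_\varphi$ and
$\tau:=\tr_{\omega_\varphi}\omega_0$. Since $F$ is bounded,
\[
 S,\tau\ge c,\qquad S\le C\tau^n,\qquad\tau\le CS^n,\qquad
 |\nabla a|_0^2\le S|\nabla a|^2,\qquad|\nabla a|^2\le\tau|\nabla a|_0^2.
\]
Integrals and norms are taken with respect to $\mu$, which is comparable
to $\mu_0$. We use the elementary fact that, for $y\ge0$, $\gamma>0$ and
$D\ge1$,
\begin{equation}\label{eq:ode}
 y'\le D-cy^{1+\gamma}\ \text{ for }t\ge t_0\quad\Longrightarrow\quad
 y(t)\le C(c,\gamma)\big(D+(t-t_0)^{-1/\gamma}\big).
\end{equation}

\emph{Step 1: the energy of $P$.}
For $0<r\le1$, mollification gives $P_r$ with $|P-P_r|\le Cr^\alpha$ and
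$|\nabla P_r|_0^2+|dd^cP_r|_0\le Cr^{-2}$. Then $Q:=P-P_r$ satisfies
$|\Delta Q|\le Cr^{-2}\tau$. For any smooth $\eta$,
\[
 \int\eta^2|\nabla Q|^2
 =-\int\eta^2Q\Delta Q-2\int\eta Q\langle\nabla\eta,\nabla Q\rangle.
\]
Young's inequality and $|\nabla P_r|^2\le Cr^{-2}\tau$ give
\begin{equation}\label{eq:form}
 \int\eta^2|\nabla P|^2\le Cr^{2\alpha}\int|\nabla\eta|^2
 +Cr^{-2}\int\eta^2\tau.
\end{equation}

\emph{Step 2: an integral inequality.}
The Aubin--Yau inequality $\Delta\log S\ge S^{-1}\Delta_0F-C\tau$
\cite{Ya} combines with $\partial_tS=\Delta_0(F+P)$ and
\begin{equation}\label{eq:F}
 (\partial_t-\Delta)F=\uR-\tr_{\omega_\varphi}\Ric(\omega_0)
\end{equation}
to show that, for $\lambda\ge0$, the function
$w:=\log S+F^2-\lambda\varphi$ satisfies
\[
 (\partial_t-\Delta)w\le(C-\lambda)\tau+C\lambda-2|\nabla F|^2
 +S^{-1}\Delta_0P.
\]
Let $k\ge2$, $\eta:=e^{kw/2}$ and $I_k:=\int\eta^2$. In this step,
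constants are independent of $k$ and $\lambda$. Since
$\partial_td\mu=\Delta(F+P)\,d\mu$,
\[
 \frac1kI_k'=\int\eta^2\Big[(\partial_t-\Delta)w-k|\nabla w|^2
 -\langle\nabla w,\nabla F+\nabla P\rangle\Big].
\]
We have $\eta^2S^{-1}d\mu=e^{(k-1)w+F^2+F-\lambda\varphi}d\mu_0$.
Integration by parts with respect to $\omega_0$ therefore gives
\[
 \int\eta^2S^{-1}\Delta_0P\le\int\eta^2|\nabla P|
 \Big((k-1)|\nabla w|+C|\nabla F|+\lambda S^{-1/2}|\nabla\varphi|_0\Big).
\]
By Young's inequality,
\[
 \frac1kI_k'\le\int\eta^2\Big[-\frac k2|\nabla w|^2+Ck|\nabla P|^2
 +(C-\lambda)\tau+C\lambda+\lambda^2S^{-1}|\nabla\varphi|_0^2\Big].
\]
Note that $\frac12k^2\eta^2|\nabla w|^2=2|\nabla\eta|^2$. Apply
\eqref{eq:form} with $r=ck^{-1/\alpha}$ and $c$ small. With
$N:=1+2/\alpha$ we obtain
\begin{equation}\label{eq:main}
 I_k'+\int|\nabla\eta|^2\le k\int\eta^2\Big[(C_1k^N-\lambda)\tau+C\lambda
 +\lambda^2S^{-1}|\nabla\varphi|_0^2\Big].
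\end{equation}

\emph{Step 3: $L^k$ bounds for $S$.}
Fix $k$ and take $\lambda=C_1k^N+1$. Constants may now depend on $k$, so
$\eta^2$ is comparable to $S^k$. Since $\Delta_0\varphi=S-n$, the
Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities give
\[
 \big\||\nabla\varphi|_0\big\|_{2k}^2
 \le C\|\varphi\|_\infty\|\varphi\|_{W^{2,k}}\le C\|S\|_k.
\]
Hence $\int S^{k-1}|\nabla\varphi|_0^2\le C\int S^k$. Using
$\tau\ge cS^{1/n}$ and Jensen's inequality in \eqref{eq:main}, we get
$I_k'\le CI_k-cI_k^{1+1/(nk)}$. By Young's inequality and \eqref{eq:ode},
$S$ and $\tau$ are bounded in every $L^k$ for $t\ge L/4$.

\emph{Step 4: a pointwise bound for $S$.}
Now take $\lambda=0$ and $t\ge L/4$. Constants, including the exponent
$N'$ below, are again independent of $k$. Choose $s<2$ so close to $2$
that $W^{1,s}(M)\subset L^{2\chi}(M)$ for some $\chi>1$. By H\"older's
inequality and Step~3, the $L^s$ norm of
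$|\nabla\eta|_0\le S^{1/2}|\nabla\eta|$ is at most
$C(\int|\nabla\eta|^2)^{1/2}$. Thus
\[
 \|\eta\|_{2\chi}^2\le C\int|\nabla\eta|^2+C\|\eta\|_1^2,\qquad
 \int\eta^2\tau\le C\|\eta\|_{1+\chi}^2.
\]
Interpolate $L^{1+\chi}$ between $L^1$ and $L^{2\chi}$, and use Young's
inequality. Then \eqref{eq:main} becomes
\[
 I_k'\le Ck^{N'}\|\eta\|_1^2-c\|\eta\|_{2\chi}^2.
\]
Here $\|\eta\|_1=I_{k/2}$. H\"older's inequality also gives
$I_k^{1+\gamma}\le\|\eta\|_{2\chi}^2\|\eta\|_1^{2\gamma}$ for some
$\gamma=\gamma(\chi)>0$.

Let $t_j:=L(2^{-1}-2^{-j-2})$ and $M_j:=\sup_{[t_j,L]}I_{2^j}$. For
$k=2^j$ with $j\ge1$, the function $y:=I_k/M_{j-1}^2$ satisfies
$y'\le Ck^{N'}-cy^{1+\gamma}$ on $[t_{j-1},L]$. By \eqref{eq:ode},
$M_j\le C^jM_{j-1}^2$. Since $M_0\le C$, it follows that
$M_j^{1/2^j}\le C$ for all $j$. Hence $S\le C$, and
$C^{-1}\omega_0\le\omega_\varphi\le C\omega_0$ for $t\ge L/2$.

\emph{Step 5: bootstrapping.}
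Equation \eqref{eq:F} is now uniformly parabolic with bounded right-hand
side, so the Krylov--Safonov estimate bounds $F$ in a H\"older norm. A
solution of the complex Monge--Amp\`ere equation with bounded Laplacian
and positive H\"older density satisfies an interior $C^{2,\gamma}$
estimate for some $\gamma>0$ \cite{Wa}. This bounds $\varphi(t)$ in
$C^{2,\gamma}$.

Suppose that $\varphi(t)$ is bounded in $C^{k+2,\gamma}$. Since
$\partial_t\varphi$ is bounded, interpolation shows that the metric and
its spatial derivatives up to order $k$ are H\"older in space and time.
The interior Schauder estimates for \eqref{eq:F} bound $F(t)$ in
$C^{k+2,\gamma'}$ after a short time. Those for
$\omega_\varphi^n=e^F\omega_0^n$ then bound $\varphi(t)$ in
$C^{k+4,\gamma'}$. Induction completes the proof.\qed

\section{Convergence under properness}\label{sec:conv}

It remains to check that properness gives the hypothesis of
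Proposition~\ref{prop:C0} with $T=\infty$.

\subsection{Properness implies concentration}
We use three standard facts. First, Chen's formula for the $K$-energy
\cite{Ch} gives
\begin{equation}\label{eq:chen}
 \int_MF\,d\mu_\varphi\le\M(\varphi)+C(1+d_1(0,\varphi)),\qquad
 \varphi\in\mathcal H_0;
\end{equation}
see \cite[Lemma~4.4]{CC2}. Second, Donaldson's formula
\cite[Proposition~3.2.8]{Do} states that, for invariant metrics,
\begin{equation}\label{eq:don}
 \M=\int\log m\,d\mu+\mathcal L(u)+\text{const},\qquad
 \mathcal L(u):=\int_{\partial\Pi}u\,d\varsigma-\uR\int_\Pi u\,dx.
\end{equation}
Here $d\varsigma$ is a constant multiple of area on each facet, and
$\mathcal L(1)=0$. Third, for a smooth closed real $(1,1)$-form $\varpi$
there are $\gamma,C>0$ such that
\begin{equation}\label{eq:alpha}
 \int_Me^{-\gamma\phi}d\mu_0\le C
\end{equation}
for all $\varpi$-plurisubharmonic $\phi$ with $\sup\phi=0$
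\cite[Proposition~2.1]{Ti}.

\begin{proposition}\label{prop:proper}
If $\M$ is proper on $\mathcal H_0^T$ modulo $G$, there is $A$ such that
$\omega_\varphi$ is $A$-concentrated whenever $\varphi\in\mathcal H_0^T$
and $\M(\varphi)\le0$.
\end{proposition}

\begin{proof}
\emph{Invariance of $\M$.}
By \eqref{eq:var}, the difference $\M(g\cdot\varphi)-\M(\varphi)$ does
not depend on $\varphi$. It therefore defines a smooth homomorphism
$G\to\R$. This homomorphism is bounded below on $T_\C$, so it vanishes
there. Its differential is invariant under the adjoint action, and hence
is unchanged when a holomorphic vector field is averaged over $T^n$. The
average lies in the Lie algebra of $T_\C$, because its coefficients in
the frame $z_i\partial_{z_i}$ are holomorphic and $T^n$-invariant, hence
constant. So the differential vanishes, and $\M$ is $G$-invariant.

\emph{The first moment.}
By properness there is $g\in G$ with $d_1(0,g\cdot\varphi)\le C$. Write
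$d\mu':=g^*d\mu_\varphi=e^{F'}d\mu_0$. Invariance and \eqref{eq:chen}
give $\int F'd\mu'\le C$.

Fix $i$, and write the divisor of the meromorphic function $z_i$ as
$D^+-D^-$ with $D^\pm$ effective. Choose a smooth form $\varpi$ in the
common class of $2\pi D^+$ and $2\pi D^-$. Since $G$ acts trivially on
cohomology, the currents of integration satisfy
\[
 2\pi[g^*D^\pm]=\varpi+dd^c\phi^\pm,\qquad\sup\phi^\pm=0,
\]
for $\varpi$-plurisubharmonic functions $\phi^\pm$. By the
Poincar\'e--Lelong formula, $\xi_i\circ g=\phi^+-\phi^-+a_i$ for a
constant $a_i$. Jensen's inequality and \eqref{eq:alpha} give
\[
 \gamma\int|\phi^\pm|\,d\mu'\le\int F'd\mu'
 +\log\int e^{-\gamma\phi^\pm}d\mu_0\le C.
\]
As $\varpi$ does not depend on $g$, we conclude that
\[
 \int|\xi_i-a_i|\,d\mu_\varphi=\int|\phi^+-\phi^-|\,d\mu'\le C.
\]

\emph{The entropy.}
Invariance of \eqref{eq:don} under the translations $g_b$ shows that
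$\mathcal L$ vanishes on linear functions. The trace and Poincar\'e
inequalities on $\Pi$ then give
\[
 |\mathcal L(u)|\le C\int_\Pi|Du-a|\,dx=C\int|\xi-a|\,d\mu_\varphi\le C.
\]
Now \eqref{eq:don} and $\M(\varphi)\le0$ give
$\int\log m\,d\mu_\varphi\le C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}
By \eqref{eq:diss}, $\M(\varphi(t))\le0$. So
Proposition~\ref{prop:proper} allows us to apply
Proposition~\ref{prop:C0} on $[0,\infty)$. For fixed $s\ge0$, the family
$g_{b(s)}^*\omega(t)$, $s\le t\le s+1$, is an invariant pseudo-Calabi
flow. Since $|b(t)-b(s)|\le C$ and $DH$ is bounded, its logarithmic
volume ratio is bounded independently of $s$. By
Propositions~\ref{prop:holder} and~\ref{prop:higher}, the metrics
$g_{b(s)}^*\omega(s+1)$, $s\ge0$, are uniformly positive and their
potentials are bounded in every $C^k$.

Since $\M$ is bounded below, \eqref{eq:diss} provides times
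$t_j\to\infty$ at which $\int|\nabla f|^2d\mu\to0$. This integral is
invariant under pullback. Put $g_j:=g_{b(t_j-1)}$. Along a subsequence,
the potentials of $g_j^*\omega(t_j)$ converge smoothly to a potential of
a K\"ahler metric $\omega_*$ whose function $f$ vanishes. Thus $\omega_*$
is cscK.

Fix a large $j$. By the stability theorem of Chen--Zheng, the flow
$g_j^*\omega(t_j+t)$ converges exponentially to a cscK metric. Applying
the fixed automorphism $g_j^{-1}$, we see that $\omega(t)$ converges
exponentially to a cscK metric $\omega_\infty$, which is invariant
because each $\omega(t)$ is. In particular $F$ is bounded for all time.
Propositions~\ref{prop:holder} and~\ref{prop:higher} then bound all
derivatives, so the convergence is exponential in every $C^k$ by
interpolation.

Finally, let $\varphi_\infty\in\mathcal H_0$ represent $\omega_\infty$.
The difference $\varphi(t)-\varphi_\infty$ vanishes somewhere, since both
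potentials have $E=0$, and
$\Delta_0(\varphi(t)-\varphi_\infty)=\tr_{\omega_0}(\omega(t)-\omega_\infty)$.
Elliptic estimates give exponential convergence of the potentials.\qed

\end{document}
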